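# Complementary syzygies of monomial ideals

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Let $k$ be a field and $L$ a finite lattice with bottom $\hat0$ and top $\hat1\neq\hat0$. For $z>\hat0$ put
$$\beta_j(z):=\dim_k\widetilde H_{j-2}\big((\hat0,z);k\big),$$
using the reduced homology of the order complex of the open interval. Put $\beta_0(\hat0)=1$ and $\beta_j(\hat0)=0$ for $j\ne0$, and let
$$\Sigma_j:=\{z\in L \mid \beta_j(z)\neq0\}.$$
Elements $x,y\in L$ are *complements* if $x\vee y=\hat1$ and $x\wedge y=\hat0$.

Suppose that $L$ is the lcm-lattice of a monomial ideal $I$ in $S=k[t_1,\dots,t_N]$. By a theorem of Gasharov, Peeva and Welker [GPW], $\beta_j(z)$ is then the multigraded Betti number $\beta_{j,z}(S/I)$. So $\Sigma_j$ is the set of multidegrees in step $j$ of the minimal free resolution. Two elements are complements exactly when their lcm is $\hat1$ and their gcd is not in $I$.

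The following question is due to Faridi [F]. Several equivalent forms appear in [FS, §2].

> **Question.** Suppose that $\hat1\in\Sigma_n$ and $n=a+b$ with $a,b\geq1$. Are there complements $x\in\Sigma_a$ and $y\in\Sigma_b$?

**1.2. Earlier work.** Faridi [F] gave a positive answer for facet ideals of simplicial forests. Faridi and Shahada [FS, §3] gave one for squarefree ideals in the single homological degree $n=N-d+1$, where $d$ is the least degree of a generator.

The question was posed as an approach to the subadditivity of maximal shifts. Adiprasito, Björner, Hakavuori, Margaritis and Welker [ABHMW] have since proved subadditivity for all monomial ideals. They showed that there are always $x\in\Sigma_a$ and $y\in\Sigma_b$ with $x\vee y=\hat1$, but their theorem says nothing about $x\wedge y$.

On the other hand, by a theorem of Baclawski [Ba], every element of $L$ has a complement once $\hat1$ lies in some $\Sigma_n$. That theorem says nothing about homological degrees. The difficulty is to control the meet, the join and both degrees at once.

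**1.3. Objectives.** We do two things.

(1) We answer the question positively, for all $n$, $a$ and $b$, whenever the multidegrees in each step of the resolution are pairwise incomparable (Theorem 4.4).

This settles the question, over every field and in every multidegree, for all monomial ideals with a pure resolution and for all rigid monomial ideals (Corollary 4.5). No Cohen–Macaulay hypothesis is needed. For a given pair $(a,b)$, incomparability is used only in step $b$ and in the steps strictly between $a$ and $n-1$.

(2) We answer the question positively in three further situations, in which comparable multidegrees are allowed.

These are: the syzygy comes from a cycle of the Stanley–Reisner complex which omits enough vertices (Theorem 5.1); it comes from a single irredundant set of generators (Theorem 5.2); or the minimal resolution is a differential graded algebra (Theorem 5.3). The first of these contains the result of Faridi and Shahada.

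**1.4. Example.** Let $L$ be the face lattice of an octahedron. Then $\Sigma_j$ consists of the faces of dimension $j-1$, and $\hat1\in\Sigma_4$. Take two edges $x$, $y$ which share a vertex and whose other endpoints are opposite. Then $x,y\in\Sigma_2$ and $x\vee y=\hat1$, but $x\wedge y\neq\hat0$.

Thus a pair satisfying the conclusion of [ABHMW] need not answer the question, even when every $\Sigma_j$ is an antichain. In our proof we start from such a pair, with $x$ occurring in an iterated boundary of the given syzygy. We then keep $y$, and show that $x$ can be replaced by a complement of $y$ in the same homological degree.

**1.5. Remarks.** (1) We do not settle the question for arbitrary monomial ideals. Remark 4.6 identifies the two places where the proof uses incomparability.

(2) The material of §2 is standard, and the complex $F$ there is a form of the synor complex of [ABHMW]. Proposition 4.2 is a version of the theorem of [ABHMW] which also records where $x$ comes from. Corollary 3.3 is a homological form of Weisner's theorem [W], and §3 is close in spirit to the complementation formula of Björner and Walker [BW]. We include proofs of the statements we use. The main new step is Proposition 4.3.

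**1.6. Outline of the paper.**

**§2:** Resolutions over a lattice, and the properties of the minimal one.

**§3:** For each $y\in L$, a resolution which is a tensor product of a part below $y$ and a part disjoint from $y$.

**§4:** The proof of the main theorem.

**§5:** The three further cases.

## 2. Resolutions over a lattice

**2.1. Labelled complexes.** A *labelled complex* is a finite-dimensional chain complex of $k$-vector spaces with a decomposition
$$C=\bigoplus_{j\geq0,\ z\in L}C_j(z)$$
such that each $C_{\leq z}:=\bigoplus_{w\leq z}C(w)$ is a subcomplex. We call $z$ the *label* of the elements of $C(z)$, and define $C_{<z}$ in the same way. The complex is *minimal* if $\partial C(z)\subseteq C_{<z}$ for all $z$.

A linear map $f\colon C\to C'$ is *filtered* if $f(C_{\leq z})\subseteq C'_{\leq z}$ for all $z$.

We label $C\otimes C'$ by giving $C(x)\otimes C'(y)$ the label $x\vee y$. Then
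$$(C\otimes C')_{\leq z}=C_{\leq z}\otimes C'_{\leq z}.\tag{2.1.1}$$

If $U\subseteq L$ is closed upwards, we write
$$C^U:=C\Big/\bigoplus_{z\notin U}C(z).$$
This is a labelled complex with labels in $U$, and filtered maps descend to these quotients. For $U=\{\hat1\}$ we write $\overline C$. If $C$ is minimal, the differential of $\overline C$ is zero.

A *resolution* is a labelled complex $R$ such that $R(\hat0)=R_0=k\cdot1$ and $R_{\leq z}$ is exact for every $z>\hat0$. By (2.1.1), a tensor product of resolutions is a resolution.

**2.2. Lemma.** *Let $R$ and $R'$ be resolutions.*

(a) *There is a filtered chain map $R\to R'$ sending $1$ to $1$. Any two such maps are homotopic by a filtered homotopy.*

(b) *If $R$ is minimal, every such map $\varphi\colon R\to R'$ has a left inverse which is a filtered chain map.*

*Proof.* (a) We define $\varphi$ on a basis of homogeneous elements, by induction on degree. A basis element $g$ of positive degree has a label $z>\hat0$. The element $\varphi(\partial g)$ is a cycle of the exact complex $R'_{\leq z}$, and we choose $\varphi(g)\in R'_{\leq z}$ with this boundary. Given two maps $\varphi$ and $\varphi'$, we likewise choose $h(g)\in R'_{\leq z}$ with boundary $\varphi(g)-\varphi'(g)-h(\partial g)$.

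(b) Choose $\psi\colon R'\to R$ as in (a). Then $\psi\varphi-\mathrm{id}=\partial h+h\partial$ with $h$ filtered. By minimality this map sends $R_{\leq z}$ into $R_{<z}$, so it is nilpotent. Hence $\psi\varphi$ has a filtered inverse, and $(\psi\varphi)^{-1}\psi$ is the required map. ∎

**2.3. Lemma.** *There is a minimal resolution $F$, and $\dim F_j(z)=\beta_j(z)$ for all $j$ and $z$.*

*Proof.* Set $F(\hat0)=k$ and work upwards through $L$. Once $F_{<z}$ is defined, let $F_j(z)$ be a copy of $H_{j-1}(F_{<z})$, and let $\partial$ send a basis to representing cycles. Then $F_{\leq z}$ is the mapping cone of a quasi-isomorphism, and so is exact.

Next let $C_j$ have as basis the chains $\hat0<z_1<\dots<z_j$. Label each chain by its largest element and use the simplicial differential. For $z>\hat0$, $C_{\leq z}$ is the augmented chain complex of a cone, so $C$ is a resolution. By Lemma 2.2(a) it is filtered homotopy equivalent to $F$. Therefore, for $z>\hat0$,
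$$F_j(z)=H_j(F_{\leq z}/F_{<z})\cong H_j(C_{\leq z}/C_{<z})\cong\widetilde H_{j-2}\big((\hat0,z);k\big).\qquad∎$$

We fix such an $F$ for the rest of the paper.

**2.4. Lemma.** *If $z\in\Sigma_j$ with $j\geq1$, then some $w<z$ lies in $\Sigma_{j-1}$. Consequently, if $y$ is a minimal element of $\Sigma_b$, then $F_{\leq y}$ is zero in degrees $>b$, and $F_{<y}$ is zero in degrees $\geq b$.*

*Proof.* Let $0\neq g\in F_j(z)$. If $\partial g=0$, then $g$ is a boundary in $F_{\leq z}$. By minimality $g$ then lies in $F_{<z}$, which is impossible. So $\partial g$ is a nonzero element of $F_{<z}$, proving the first statement. The second follows by applying the first repeatedly. ∎

## 3. Factoring a resolution at an element

**3.1.** For $y\in L$ put
$$G^y:=\bigoplus_{x\wedge y=\hat0}F(x),\qquad R^y:=G^y\otimes F_{\leq y},\qquad U_y:=\{z\in L\mid z\vee y=\hat1\}.$$
The condition $x\wedge y=\hat0$ is closed downwards, so $G^y$ is a subcomplex of $F$. The set $U_y$ is closed upwards.

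If $w\leq y$, then $x\vee w\in U_y$ if and only if $x\in U_y$. Writing $U=U_y$, we therefore have
$$(R^y)^U=(G^y)^U\otimes F_{\leq y}.\tag{3.1.1}$$
The labels occurring in degree $j$ of $(G^y)^U$ are exactly the complements of $y$ which lie in $\Sigma_j$.

**3.2. Proposition.** *For every $y\in L$, the complex $R^y$ is a resolution.*

*Proof.* Clearly $R^y(\hat0)=R^y_0=k$. Let $z>\hat0$. By (2.1.1),
$$(R^y)_{\leq z}=(G^y)_{\leq z}\otimes F_{\leq y\wedge z}.$$
If $y\wedge z>\hat0$, the second factor is exact. If $y\wedge z=\hat0$, the first factor equals $F_{\leq z}$, which is exact. In either case the tensor product is exact. ∎

**3.3. Corollary.** *If $y>\hat0$, then $F^{U_y}$ is exact.*

*Proof.* The complex (3.1.1) is exact because $F_{\leq y}$ is. By Proposition 3.2 and Lemma 2.2, $F^{U_y}$ is a retract of it. ∎

The factorization already gives an approximate answer to the question for every lattice.

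**3.4. Corollary.** *Suppose that $\hat1\in\Sigma_{a+b}$ with $a,b\geq1$. Then every minimal element $y$ of $\Sigma_b$ has a complement in $\Sigma_j$ for some $j$ with $a\leq j<a+b$.*

*Proof.* The complex $\overline F$ is a retract of $\overline{R^y}$, so the latter is nonzero in degree $a+b$. Thus there are $x\in\Sigma_j$ and $w\in\Sigma_{a+b-j}$ with $x\wedge y=\hat0$, $w\leq y$ and $x\vee w=\hat1$. In particular, $x$ is a complement of $y$.

Lemma 2.4 gives $j\geq a$. If $j=a+b$, then $w=\hat0$ and $x=\hat1$, contradicting $x\wedge y=\hat0$. ∎

For $b=1$ this answers the question. For larger $b$ we must choose $y$ with more care in order to reach $j=a$.

## 4. Complements in prescribed degrees

**4.1. The subcomplex generated by a syzygy.** Throughout this section $\hat1\in\Sigma_n$ and $n=a+b$ with $a,b\geq1$. Fix a nonzero $\zeta\in F_n(\hat1)$.

We define a labelled subcomplex $Z\subseteq F$ by descending induction on degree, beginning with $Z_n=Z_n(\hat1)=k\zeta$. For $j<n$, let $Z_j(z)\subseteq F_j(z)$ be the space of $z$-components of elements of $\partial Z_{j+1}$, and put $Z_j=\bigoplus_zZ_j(z)$. Since $F$ is minimal, $Z_j(\hat1)=0$ for $j<n$.

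**4.2. Proposition.** *In $\overline{Z\otimes F}$, the cycle $\zeta\otimes1$ is homologous to a cycle of bidegree $(a,b)$, and it is not a boundary. In particular, there are $x,y\in L$ with*
$$Z_a(x)\neq0,\qquad y\in\Sigma_b,\qquad x\vee y=\hat1.$$

*Proof.* The complex $P=\overline{Z\otimes F}$ is the total complex of a double complex with terms
$$P_{i,j}=\bigoplus_x Z_i(x)\otimes(F^{U_x})_j .$$
Write $\partial=\partial'+\partial''$, where $\partial'$ lowers $i$ and $\partial''$ lowers $j$. The map $\partial''$ respects the decomposition by $x$. For $i\geq1$ every label $x$ which occurs satisfies $x>\hat0$, so $(P_{i,\bullet},\partial'')$ is exact by Corollary 3.3.

Since $\partial\zeta\in F_{<\hat1}$, the element $w_0=\zeta\otimes1\in P_{n,0}$ is a cycle. Suppose that $w_j\in P_{n-j,j}$ is a cycle and $j<b$. Then $\partial''w_j=0$, so $w_j=\partial''u$ for some $u\in P_{n-j,j+1}$. The homologous cycle
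$$w_{j+1}:=w_j-\partial u=-\partial'u$$
lies in $P_{n-j-1,j+1}$. After $b$ steps we reach a cycle $w_b\in P_{a,b}$.

By Lemma 2.2(b) there is a filtered chain map $\mu\colon F\otimes F\to F$ with $\mu(g\otimes1)=g$. It induces a chain map $P\to\overline F$ sending $w_0$ to $\zeta$. The differential of $\overline F$ is zero, so $w_0$ is not a boundary. Hence $w_b\neq0$, and so $P_{a,b}\neq0$. ∎

**4.3. Proposition** (Replacing $x$ by a complement). *Assume that $\Sigma_j\setminus\{\hat1\}$ is an antichain for every $j$ with $a<j<n-1$. Let $y$ be a minimal element of $\Sigma_b$, and suppose that $x\vee y=\hat1$ for some $x$ with $Z_a(x)\neq0$. Then $y$ has a complement in $\Sigma_a$.*

*Proof.* Put $U=U_y$, and suppose that $y$ has no complement in $\Sigma_a$. We will show that $Z_a(x)=0$ for all $x\in U$, contrary to hypothesis. The argument has two steps.

*Step I. There is a filtered chain map $\pi\colon F^U\to F^U$ such that*

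(i) *$\pi$ is the identity in degree $a$;*

(ii) *$\pi$ is zero on $F_{n-1}(z)$ for every $z\in U\setminus\{\hat1\}$.*

By assumption $(G^y)^U$ is zero in degree $a$. It is therefore a direct sum of complexes $G'\oplus G''$, with $G'$ in degrees $<a$ and $G''$ in degrees $>a$. By (3.1.1),
$$(R^y)^U=(G'\otimes F_{\leq y})\oplus(G''\otimes F_{\leq y}).$$
Let $\varepsilon$ be the projection onto the first summand. It is a filtered chain map.

By Proposition 3.2 and Lemma 2.2 there are filtered chain maps $\varphi\colon F\to R^y$ and $\psi\colon R^y\to F$ with $\psi\varphi=\mathrm{id}$. Using the same letters for the induced maps on the quotients, set
$$\pi:=\psi\,\varepsilon\,\varphi.$$

The summand $G''\otimes F_{\leq y}$ is zero in degree $a$. So $\varepsilon$ is the identity in that degree, which gives (i).

For (ii), let $g\in F_{n-1}(z)$ with $z\in U\setminus\{\hat1\}$. Then
$$\varepsilon\varphi(g)\in G'_{\leq z}\otimes F_{\leq y\wedge z}.$$
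We have $y\wedge z<y$, since otherwise $z=z\vee y=\hat1$. By Lemma 2.4, the second factor is concentrated in degrees $\leq b-1$. The first is concentrated in degrees $\leq a-1$. The tensor product is therefore zero in degree $n-1$, which gives (ii).

*Step II. If $a\leq j\leq n-1$ and $z\in U$, then $\pi$ is zero on $Z_j(z)$.*

We use descending induction on $j$. The case $j=n-1$ follows from (ii).

Let $a\leq j<n-1$, take $g\in Z_{j+1}$, and write $\partial g=\sum_zg_z$ with $g_z\in F_j(z)$. Here $g_{\hat1}=0$. By induction $\pi$ kills the image of $g$ in $F^U$. Since $\pi$ is a chain map,
$$\sum_{z\in U}\pi(g_z)=0.\tag{4.3.1}$$

We claim that $\pi(g_z)\in F_j(z)$ for each $z\in U$. For $j=a$ this follows from (i). For $j>a$ we may assume $g_z\neq0$, so that $z\in\Sigma_j\setminus\{\hat1\}$. By the antichain hypothesis no $w<z$ lies in $\Sigma_j$. Thus $(F_{\leq z})_j=F_j(z)$, and the claim follows because $\pi$ is filtered.

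The terms of (4.3.1) therefore lie in distinct summands, so each of them is zero. As $g$ varies, the elements $g_z$ run through $Z_j(z)$. This completes Step II.

For $x\in U$, the map $\pi$ is zero on $Z_a(x)$ by Step II, and is the identity on $Z_a(x)$ by (i). Hence $Z_a(x)=0$. ∎

**4.4. Theorem.** *Let $L$ be a finite lattice with $\hat1\in\Sigma_n$, and let $n=a+b$ with $a,b\geq1$. Assume that $\Sigma_b$ is an antichain, and that $\Sigma_j\setminus\{\hat1\}$ is an antichain for $a<j<n-1$. Then there are complements $x\in\Sigma_a$ and $y\in\Sigma_b$.*

*In particular, if every $\Sigma_j$ is an antichain, such complements exist for every decomposition $n=a+b$.*

*Proof.* Proposition 4.2 gives $y\in\Sigma_b$ and $x'$ with $Z_a(x')\neq0$ and $x'\vee y=\hat1$. Since $\Sigma_b$ is an antichain, $y$ is minimal in it. By Proposition 4.3, $y$ has a complement $x\in\Sigma_a$. ∎

Recall that $S/I$ has a *pure resolution* if, for each $j$, the generators in step $j$ of its minimal free resolution all have the same total degree. The ideal $I$ is *rigid* [CM] if its multigraded Betti numbers are all $0$ or $1$, and distinct multidegrees in the same step are incomparable.

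**4.5. Corollary.** *Let $I$ be a monomial ideal such that no multidegree in the minimal free resolution of $S/I$ properly divides another in the same step. This holds if $S/I$ has a pure resolution, or if $I$ is rigid. Suppose that $\beta_{a+b,m}(S/I)\neq0$ for a monomial $m$ and integers $a,b\geq1$. Then there are monomials $m'$ and $m''$ with*
$$\beta_{a,m'}(S/I)\neq0,\qquad\beta_{b,m''}(S/I)\neq0,\qquad\operatorname{lcm}(m',m'')=m,\qquad\gcd(m',m'')\notin I.$$

*Proof.* Distinct monomials of the same total degree do not divide one another, so a pure resolution satisfies the hypothesis. A rigid ideal satisfies it by definition.

By [GPW], $m$ belongs to the lcm-lattice of $I$, and every $\Sigma_j$ of the interval $[\hat0,m]$ is an antichain. Apply Theorem 4.4 to this interval. The meet of two of its elements is $\hat0$ exactly when no generator of $I$ divides both, that is, when their gcd is not in $I$. ∎

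**4.6. Remark.** Incomparability is used twice. In degree $b$, it ensures that the element $y$ from Proposition 4.2 is minimal in $\Sigma_b$, which is needed for property (ii) of $\pi$. In the degrees between $a$ and $n-1$, it ensures that $\pi$ preserves labels, so that the terms of (4.3.1) vanish separately. For this second use it is enough that the labels occurring in $Z_j$ be minimal in $\Sigma_j$. We do not know how to remove either use in general.

## 5. Three further cases

In this section there is no hypothesis on the order relations within the sets $\Sigma_j$. As before, $n=a+b$ with $a,b\geq1$.

For the first case, let $I$ be squarefree, with Stanley–Reisner complex $\Delta$ on a ground set $V$ of size $N$. We identify subsets of $V$ with squarefree monomials, and write $\Delta_A$ for the subcomplex induced on $A\subseteq V$. Hochster's formula [H] states that
$$\beta_{j,A}(S/I)=\dim_k\widetilde H_{|A|-j-1}(\Delta_A;k).$$

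**5.1. Theorem** (Cycles which omit vertices). *Suppose that some nonzero class in $\widetilde H_{N-n-1}(\Delta;k)$ is represented by a cycle using at most $N-a$ vertices. Then there are $A,B\subseteq V$ with*
$$A\cup B=V,\qquad A\cap B\in\Delta,\qquad\beta_{a,A}(S/I)\neq0,\qquad\beta_{b,B}(S/I)\neq0.$$

*Proof.* Let $\gamma$ be such a cycle, and let $B$ be a set of size $N-a$ containing its vertices. Then $\gamma$ is not a boundary in $\Delta_B$, so $\beta_{b,B}(S/I)\neq0$. Put $E=V\setminus B$.

Suppose that $\widetilde H_{|\sigma|-1}(\Delta_{E\cup\sigma};k)=0$ for every face $\sigma$ of $\Delta_B$, including the empty face. By induction on $|\sigma|$ we can then choose $|\sigma|$-dimensional chains $h(\sigma)$ in $\Delta_{E\cup\sigma}$ with
$$\partial h(\sigma)=\sigma-h(\partial\sigma),$$
since the right side is a cycle of that complex. This gives $\gamma=\partial h(\gamma)$, a contradiction.

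Hence this homology group is nonzero for some face $\sigma$ of $\Delta_B$. Put $A=E\cup\sigma$. Then $\beta_{a,A}(S/I)\neq0$ by Hochster's formula, $A\cup B=V$, and $A\cap B=\sigma$. ∎

In the situation of [FS], $n=N-d+1$ where $d$ is the least size of a non-face. The group $\widetilde H_{d-2}(\Delta;k)$ is then spanned by the boundaries of the non-faces of size $d$. These use $d=N-n+1\leq N-a$ vertices, so Theorem 5.1 applies.

For the second case, return to an arbitrary finite lattice $L$. Its *Taylor complex* $T$ is the exterior algebra on symbols $e_p$ of degree one, indexed by the atoms $p$, with $\partial e_p=1$. The basis element $e_B$ is labelled by the join of the set $B$. For $z>\hat0$, $T_{\leq z}$ is the augmented chain complex of a nonempty simplex, so $T$ is a resolution.

**5.2. Theorem** (Irredundant sets of generators). *Let $B$ be a set of $n$ atoms with join $\hat1$, no proper subset of which has join $\hat1$. If $e_B$ is not a boundary in $\overline T$, then there are complements $x\in\Sigma_a$ and $y\in\Sigma_b$. Such a set $B$ exists whenever $\hat1\in\Sigma_n$ and $\hat1$ is not a join of fewer than $n$ atoms.*

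*Proof.* Write $B=B_1\sqcup B_2$ with $|B_1|=a$ and $|B_2|=b$. Let $X$ and $Y$ be the joins of $B_1$ and $B_2$.

We first show that $X\wedge Y=\hat0$. Suppose that an atom $q$ lies below both. For each $p\in B$, the set $B\setminus\{p\}$ contains $B_1$ or $B_2$, so its join lies above $q$. By irredundance it follows that $q\notin B$, and that $(B\setminus\{p\})\cup\{q\}$ has join $<\hat1$. Thus $\partial e_{B\cup\{q\}}=\pm e_B$ in $\overline T$, a contradiction.

Choose $\varphi\colon T\to F$ and $\mu\colon F\otimes F\to F$ as in Lemma 2.2(a). The two maps $T\otimes T\to F$ given by
$$s\otimes s'\mapsto\varphi(ss')\qquad\text{and}\qquad s\otimes s'\mapsto\mu\big(\varphi(s)\otimes\varphi(s')\big)$$
are filtered homotopic. The element $e_{B_1}\otimes e_{B_2}$ is a cycle of $\overline{T\otimes T}$, so it has the same image in $\overline F$ under both. Under the first map this image is $\pm\varphi(e_B)$, which is nonzero because $\varphi$ is a filtered homotopy equivalence.

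Therefore $\varphi(e_{B_1})\otimes\varphi(e_{B_2})$ has a nonzero component with label $\hat1$. This gives $x\in\Sigma_a$ and $y\in\Sigma_b$ with $x\leq X$, $y\leq Y$ and $x\vee y=\hat1$. Since $X\wedge Y=\hat0$, they are complements.

Under the hypothesis of the last sentence, $\overline T_n$ is spanned by the elements $e_B$ with $B$ irredundant. Since $H_n(\overline T)\cong F_n(\hat1)\neq0$, one of them is not a boundary. ∎

The last case concerns multiplicative structures. Katthän [K] proved subadditivity for monomial ideals whose minimal resolution carries one.

**5.3. Theorem** (Multiplicative resolutions). *Suppose that $F$ is a differential graded algebra (associative, graded commutative, with unit $1$ and odd squares zero) whose product $F\otimes F\to F$ is filtered. If $\hat1\in\Sigma_n$, then there are complements $x\in\Sigma_a$ and $y\in\Sigma_b$.*

*Proof.* Apply the product map to the homologous cycles of Proposition 4.2. This shows that $F_a\cdot F_b\not\subseteq F_{<\hat1}$. Choose $(x,y)$ minimal in $L\times L$ such that $gg'\notin F_{<\hat1}$ for some $g\in F_a(x)$ and $g'\in F_b(y)$. Then $x\in\Sigma_a$, $y\in\Sigma_b$ and $x\vee y=\hat1$.

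Suppose that an atom $p$ lies below $x\wedge y$, and choose $e\in F_1(p)$ with $\partial e=1$. Put $r=\partial(eg)$ and $r'=\partial(eg')$. Since $F$ is minimal, $r\in F_{<x}$ and $r'\in F_{<y}$. By the Leibniz rule,
$$(g-r)(g'-r')=(e\,\partial g)(e\,\partial g')=0.$$
Thus $gg'=rg'+gr'-rr'$. By the minimality of $(x,y)$, all three terms lie in $F_{<\hat1}$, which is a contradiction. Hence $x\wedge y=\hat0$. ∎

**5.4. Remark.** Theorem 5.3 applies to every squarefree monomial ideal whose minimal free resolution is a multigraded differential graded algebra. Setting all variables equal to $1$ in that resolution gives a minimal resolution in the sense of §2.1, which we may take as $F$. Its product is filtered, because a squarefree monomial dividing $xy$ also divides $\operatorname{lcm}(x,y)$.
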